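\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of Definable Envelopes]{A Short Construction of
Definable Nilpotent Envelopes in Groups with Chain Conditions on Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt\i nel and Baginski proved that, in a group with no infinite chain of
centralizers, each nilpotent subgroup has a definable nilpotent envelope of the
same class. We give a short proof of their theorem, including the normality and
the uniform definability of the envelope. The envelope is written down in one
step from the iterated centralizers of the subgroup, and its definability rests
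on one commutator calculation.
\end{abstract}

\maketitle

\section{Introduction}

A group with no infinite descending chain of centralizers is called an
$\mathfrak{M}_C$ group. When the lengths of these chains are bounded, the group
has {\bf finite centralizer dimension}. Group theorists have long known that the
$\mathfrak{M}_C$ condition has strong consequences for nilpotence; see Bryant
\cite{Bryant} and Derakhshan and Wagner \cite{DeWa}.

Model theorists meet the condition because stable groups satisfy it. In a stable
group, a nilpotent subgroup always lies in a definable nilpotent subgroup of the
same class \cite[Theorem 3.17]{Poizat}, which is called a {\bf definable
envelope}. Alt\i nel and Baginski \cite{AB} discovered that the chain condition
on centralizers is enough for this. The purpose of this article is to give a
simpler proof of their theorem. Throughout, definability is meant in the
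language of groups, with parameters.

\begin{maintheorem}[Alt\i nel--Baginski]
Every nilpotent subgroup $H$ of an $\mathfrak{M}_C$ group $G$ lies in a definable
subgroup $D$ which is nilpotent of the same class as $H$ and is normalized by
$N_G(H)$.

Furthermore, given positive integers $d$ and $n$, there is a single formula
$\phi_{d,n}(x,\overline{y})$, with $\overline{y}$ of length $dn$, such that
whenever $G$ has centralizer dimension $d$ and $H$ has class $n$, one may take
$D=\phi_{d,n}(G,\overline{a})$ for some tuple $\overline{a}$ from $G$.
\end{maintheorem}

The difficulty is that quotients of $\mathfrak{M}_C$ groups need not be
$\mathfrak{M}_C$, so one cannot factor out a center and induct on the class. The
proof in \cite{AB} builds a descending chain of definable subgroups
$E_k\geq H$ such that the first $k$ iterated centralizers of $H$ in $E_k$ are
the first $k$ centers of $E_k$. The ambient group changes at every stage, and
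much of the work goes into comparing iterated centralizers computed in different
groups. \c{C}akmak \cite{Cakmak} studied this chain further and showed that
$E_n$ is itself nilpotent when $H$ has class $n$. For envelopes under other
hypotheses, see \cite{Aldama, Hempel}.

We shall dispense with the chain $(E_k)$. We compute the iterated centralizers
$C_0,\ldots,C_n$ of $H$ once, in $G$, and let $D$ consist of the elements of
$C_n$ which stabilize this series. That $D$ is nilpotent and normalized by
$N_G(H)$ is then immediate, and all that remains is to define the $C_k$. For
this we choose, in each term of the lower central series of $H$, a finite set
with the same centralizer as that term. Lemma \ref{test} says that membership in
$C_k$ can be tested on these sets. This also places the parameters inside $H$.

Two of the ideas are borrowed. Lemma \ref{test} is a variant of
\cite[Lemma 2.5]{Bryant}, and its downward induction along the lower central
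series is Bryant's. Another variant is the key lemma of \cite{AB}. Hempel and
Karhum\"aki \cite[Proposition 3.5]{HK} have recently combined Bryant's lemma
with a similar choice of finite sets in order to study Fitting subgroups. Secondly,
stabilizers of series are a classical source of nilpotent groups, going back to
Kaloujnine and P.~Hall (see \cite{Hall}), and the groups $E_k$ are also cut out
by a condition of this kind. Our contribution is to apply that condition
directly in $G$, and to recast Bryant's lemma in a form which has a very short
proof and needs only $dn$ parameters.

No logic is required beyond the meaning of ``definable'', and the only result
we quote in the proofs is the textbook inclusion \eqref{gamma} below. Section
\ref{prelim} concerns arbitrary groups. The chain condition enters in Section
\ref{envelopes}, where we prove the theorem and then observe that $d+n-1$
parameters suffice.

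\section{Preliminaries}\label{prelim}

The centralizer and the normalizer of a subset $A$ of a group $G$ are written
$C_G(A)$ and $N_G(A)$. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $[g,A]$
stands for the set $\{[g,a]\mid a\in A\}$. Expanding both sides verifies the
identities
\begin{equation}\label{expand}
[ab,c]=[a,c]^b\,[b,c],\qquad [a,bc]=[a,c]\,[a,b]^c .
\end{equation}
The first of them gives $[a^{-1},c]=([a,c]^{-1})^{a^{-1}}$. Consequently, if
$A\subseteq G$ and a subgroup $N$ normalizes a subgroup $K$, then
\begin{equation}\label{subgroup}
\{\,g\in N \mid [g,A]\subseteq K\,\}\ \text{ is a subgroup.}
\end{equation}

The lower central series of a group $H$ is given by $\gamma_1(H)=H$ and
$\gamma_{i+1}(H)=[\gamma_i(H),H]$, where the bracket of two subgroups is the
subgroup generated by their commutators. Its terms are characteristic in $H$ and
satisfy \cite[5.1.11]{Robinson}
\begin{equation}\label{gamma}
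[\gamma_i(H),\gamma_j(H)]\leq\gamma_{i+j}(H)\qquad\text{for all } i,j\geq 1 .
\end{equation}
The class of a nilpotent group $H$ is the least $n$ with $\gamma_{n+1}(H)=1$.
From now on $H$ is a subgroup of $G$, and $\gamma_i$ abbreviates $\gamma_i(H)$.

\begin{defn}\label{iterated}
The {\bf iterated centralizers} $C_k$ of $H$ in $G$ are given by $C_0=1$ and,
for $k\geq 1$,
\[
N_k=\bigcap_{j<k}N_G(C_j),\qquad
C_k=\{\,g\in N_k \mid [g,\gamma_i]\subseteq C_{k-i}\ \text{ for } 1\leq i\leq k\,\}.
\]
\end{defn}

By induction and \eqref{subgroup}, each $C_k$ is a subgroup. An automorphism of
$G$ which maps $H$ onto itself preserves every $\gamma_i$, and hence every
$C_k$. In particular $N_G(H)$ normalizes every $C_k$, and so $H\leq N_k$ for all
$k\geq 1$.

The customary definition imposes only the condition with $i=1$. A lemma of Hall
\cite[Satz III.2.8]{Huppert} shows that it yields the same groups, but we shall
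need neither that lemma nor the equivalence.

The next lemma holds in every group and contains all the work.

\begin{lem}\label{test}
Let $k\geq 1$, and for $1\leq j\leq k$ let $X_j$ be a subset of $\gamma_j$ with
$C_G(X_j)=C_G(\gamma_j)$. Then
\[
C_k=\{\,g\in N_k \mid [g,X_j]\subseteq C_{k-j}\ \text{ for } 1\leq j\leq k\,\}.
\]
\end{lem}

\begin{proof}
We use induction on $k$. The inclusion $\subseteq$ is clear, so let $g$ belong
to the right-hand side. We show that $[g,\gamma_i]\subseteq C_{k-i}$ for
$i=k,k-1,\ldots,1$ in turn. For $i=k$ this holds because $g$ centralizes $X_k$,
and therefore $\gamma_k$.

Let $i<k$ and $h\in\gamma_i$. We have $[g,h]\in N_k\leq N_{k-i}$. By the lemma
for $k-i$, in order to prove $[g,h]\in C_{k-i}$ it is enough to take
$1\leq j\leq k-i$ and $x\in X_j$, and to check that $[[g,h],x]$ lies in
$K:=C_{k-i-j}$.

Write $g^x=cg$ and $h^x=uh$. Then:
\begin{itemize}
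\item $c=g[g,x]g^{-1}$ lies in $C_{k-j}$, by the choice of $g$. Since
$uh=h^x\in\gamma_i$, the definition of $C_{k-j}$ gives $[c,uh]\in K$.
\item $u=h[h,x]h^{-1}$ lies in $\gamma_{i+j}$, by \eqref{gamma}. Since the index
$i+j$ has already been treated, $[g,u]\in K$.
\end{itemize}
Both $g$ and $h$ lie in $N_k$, so they normalize $K$. Hence, by \eqref{expand},
\[
[g,h]^x=[cg,uh]=[c,uh]^g\,[g,h]\,[g,u]^h\ \in\ K[g,h]K=[g,h]K .
\]
This says that $[[g,h],x]\in K$, as required.
\end{proof}

For comparison, Bryant's lemma assumes a subgroup $L\leq H$ with
$C_G(\gamma_i(L))=C_G(\gamma_i)$ for $i\leq k$, and concludes that $L$ and $H$
have the same $k$th iterated centralizer. In Lemma \ref{test} there is no such
subgroup to construct. An element of $X_j$ need not be expressed through
commutators of generators of $L$, and so it will cost only one parameter.

\section{Chain conditions and the construction of the envelope}\label{envelopes}

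\begin{defn}
A group $G$ is $\mathfrak{M}_C$ if every strictly descending chain of
centralizers of subsets of $G$ is finite. Its {\bf centralizer dimension}, when
this exists, is the least $d\geq 1$ such that every such chain has at most $d$
strict inclusions.
\end{defn}

These conditions are used only through the following standard observation.

\begin{prop}\label{finite}
Each subset $A$ of an $\mathfrak{M}_C$ group $G$ has a finite subset $X$ with
$C_G(X)=C_G(A)$. In centralizer dimension $d$, one can arrange that $|X|\leq d$.
\end{prop}

\begin{proof}
Start with $X=\emptyset$. As long as $C_G(X)\neq C_G(A)$, adjoin to $X$ an
element of $A$ which is not centralized by $C_G(X)$. Each step makes $C_G(X)$
strictly smaller. So the process stops, and in dimension $d$ it stops after at
most $d$ steps.
\end{proof}

We can now prove the Main Theorem. If $H$ is trivial we take $D=1$. In all other
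cases the theorem follows from this explicit version.

\begin{thm}\label{main}
Let $H$ be a nilpotent subgroup of class $n\geq 1$ of a group $G$, let $C_k$ be
its iterated centralizers, and put
\[
D=\{\,g\in C_n \mid [g,C_k]\subseteq C_{k-1}\ \text{ for } 1\leq k\leq n\,\}.
\]
\begin{enumerate}
\item $D$ is a nilpotent subgroup of class $n$ which contains $H$ and is
normalized by $N_G(H)$.
\item There are formulas $\phi_{m,n}(x,\overline{y})$, depending only on $m$ and
$n$ and with $\overline{y}$ of length $mn$, such that if $G$ is
$\mathfrak{M}_C$, then $D=\phi_{m,n}(G,\overline{a})$ for some $m\geq 1$ and
some tuple $\overline{a}$ from $H$. If $G$ has centralizer dimension $d$, one
may take $m=d$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $C_n$ normalizes $C_0,\ldots,C_{n-1}$, the set $D$ is a subgroup by
\eqref{subgroup}. It is normalized by $N_G(H)$ because every $C_k$ is.

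We claim that $\gamma_{n+1-k}\leq C_k$ for $0\leq k\leq n$. For $k=0$ both sides
are trivial. For $k\geq 1$ we have $\gamma_{n+1-k}\leq H\leq N_k$, while
\eqref{gamma} and induction give
\[
[\gamma_{n+1-k},\gamma_i]\leq\gamma_{n+1-(k-i)}\leq C_{k-i}
\qquad (1\leq i\leq k).
\]
This proves the claim, and the case $k=n$ reads $H\leq C_n$. As
$[H,C_k]=[C_k,\gamma_1]\leq C_{k-1}$ by definition, we obtain $H\leq D$.

Finally, $D\leq C_n$ and $[C_k,D]\leq C_{k-1}$ for $1\leq k\leq n$, whence
$\gamma_{n+1}(D)\leq C_0=1$. Since $D$ contains $H$, its class is exactly $n$.

\smallskip
(2) By Proposition \ref{finite}, there are finite sets $X_j\subseteq\gamma_j$
with $C_G(X_j)=C_G(\gamma_j)$ for $1\leq j\leq n$. Padding with the identity, we
may write $X_j=\{a_{j,1},\ldots,a_{j,m}\}$ with a common $m$, and with $m=d$ in
dimension $d$. Let $\overline{a}=(a_{j,l})$, and let $\overline{y}=(y_{j,l})$ be
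a matching tuple of $mn$ variables.

Let $\theta_0(x,\overline{y})$ be the formula $x=1$. For $1\leq k\leq n$, let
$\theta_k(x,\overline{y})$ be
\[
\bigwedge_{j=0}^{k-1}\forall z\,
\bigl(\theta_j(z,\overline{y})\leftrightarrow\theta_j(z^x,\overline{y})\bigr)
\ \wedge\
\bigwedge_{j=1}^{k}\,\bigwedge_{l=1}^{m}\theta_{k-j}([x,y_{j,l}],\overline{y}),
\]
with bound variables renamed as necessary. If $\theta_j(G,\overline{a})=C_j$ for
all $j<k$, then at $\overline{y}=\overline{a}$ the first half of this formula
says that $x\in N_k$, and the second that $[x,X_j]\subseteq C_{k-j}$ for
$1\leq j\leq k$. By Lemma \ref{test} and induction,
$\theta_k(G,\overline{a})=C_k$ for all $k\leq n$. Therefore
$D=\phi_{m,n}(G,\overline{a})$, where $\phi_{m,n}(x,\overline{y})$ is
\[
\theta_n(x,\overline{y})\ \wedge\ \bigwedge_{k=1}^{n}\forall z\,
\bigl(\theta_k(z,\overline{y})\rightarrow\theta_{k-1}([x,z],\overline{y})\bigr).
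\qedhere
\]
\end{proof}

This completes the proof of the Main Theorem. We end with a by-product. The
centralizers $C_G(\gamma_j)$ form a single chain, so the sets $X_j$ can share
their elements, and the number $dn$ can be lowered.

\begin{cor}
For positive integers $d$ and $n$, there is a formula
$\psi_{d,n}(x,\overline{y})$, with $\overline{y}$ of length $d+n-1$, such that
whenever $G$ has centralizer dimension $d$ and $H\leq G$ is nilpotent of class
$n$, the envelope $D$ of Theorem \ref{main} equals $\psi_{d,n}(G,\overline{b})$
for some tuple $\overline{b}$ from $H$.
\end{cor}

\begin{proof}
Run the process of Proposition \ref{finite} for
$A=\gamma_n,\gamma_{n-1},\ldots,\gamma_1$ in succession, each time starting from
the set already obtained. This yields $X_n\subseteq\cdots\subseteq X_1$ with
$X_j\subseteq\gamma_j$ and $C_G(X_j)=C_G(\gamma_j)$. Every element adjoined
makes the centralizer smaller, so $|X_1|\leq d$ and $1\notin X_1$.

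Form $\overline{b}$ by listing the $n$ possibly empty blocks
$X_n,\ X_{n-1}\setminus X_n,\ \ldots,\ X_1\setminus X_2$, with an entry $1$
between consecutive blocks, and appending further entries $1$ to reach length
$d+n-1$. Let $\delta_{j,l}(\overline{y})$ be a formula saying that $y_l\neq 1$
and that at most $n-j$ of the entries $y_1,\ldots,y_{l-1}$ equal $1$. Then
$X_j=\{\,b_l\mid G\models\delta_{j,l}(\overline{b})\,\}$. We obtain $\psi_{d,n}$
from the construction of $\phi_{m,n}$ on replacing, in each $\theta_k$, the
conjunction over $l$ by
\[
\bigwedge_{l=1}^{d+n-1}
\bigl(\delta_{j,l}(\overline{y})\rightarrow\theta_{k-j}([x,y_l],\overline{y})\bigr).
\qedhere
\]
\end{proof}

Alt\i nel and Baginski also ask whether their theorem has an analogue for
solvable subgroups. Our argument does not decide this: Lemma \ref{test} applies
to every subgroup $H$, but the inclusion $H\leq C_n$ forces $H$ to be nilpotent.

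\end{document}
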